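\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\gin}{gin}

\title{Generic initial ideals and $k$-Lefschetz properties:\\
a short proof of the Harima--Wachi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R=K[x_1,\ldots,x_n]$, where $K$ has characteristic zero.
We give short proofs of two results of Harima and Wachi.

1. If an Artinian algebra $R/I$ has the $n$-strong Lefschetz property,
and its Hilbert function has quasi-symmetric differences up to order $n-4$,
then the generic initial ideal of $I$ is almost revlex.
The proof compares two consecutive powers of one variable,
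and it includes the case of three variables.

2. Among the Artinian algebras with the $k$-weak Lefschetz property
and a given Hilbert function, there is one whose graded Betti numbers
are all maximal.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hilbert function of $R/I$ gives the number of monomials of each degree
in the reverse lexicographic generic initial ideal $\gin(I)$.
Harima and Wachi \cite{HW} found conditions under which it also tells us
which monomials they are.
The conditions involve the $k$-strong Lefschetz property ($k$-SLP)
and the quasi-symmetry of the differences $\Delta^k h$ of the Hilbert function
(Definitions~\ref{defn:lefschetz} and \ref{defn:quasi}).
Our main purpose is a direct proof of their theorem.
Throughout, $K$ is a field of characteristic zero and $R=K[x_1,\ldots,x_n]$.

\medskip\par\noindent\textbf{Theorem (see Theorem~\ref{thm:main}).}
{\it Assume that the graded Artinian algebra $R/I$ has the $(n-2)$-SLP
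and Hilbert function $h$, and that $h,\Delta h,\ldots,\Delta^{n-4}h$
are quasi-symmetric.
Then $\gin(I)$ is almost revlex, and no other almost revlex ideal of $R$
has a quotient with Hilbert function $h$.}
\medskip\par\noindent
The $n$-SLP, which is assumed in \cite{HW}, implies the $(n-2)$-SLP.
For $n=3$ the only hypothesis is the SLP, so the statement also contains
the three-variable theorem of \cite{HW}.

We describe the earlier proofs.
In three variables, partial results are due to Cimpoea\c{s} \cite{Ci}
and Ahn--Cho--Park \cite{ACP}.
Harima and Wachi divide the standard monomials into $x_n$-chains,
and translate both the SLP and the almost revlex property into conditions
on chains.
They then study the correspondence $J\mapsto J\cap K[x_1,\ldots,x_{n-1}]$
of Borel-fixed ideals, use it to construct an almost revlex ideal for $h$,
and identify this ideal with $\gin(I)$ by induction from three variables.
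Cho and Park \cite{CP} independently treated three variables and
symmetric differences, using a description of all minimal generators of
$\gin(I)$ and the Lefschetz criteria of \cite{ACP}.
Palezzato and Torielli \cite{PT} deduce a non-Artinian version from the
Artinian one, which they quote from \cite[Theorem~6.29]{book}.
Recently Trung \cite{Tr} determined exactly which Hilbert functions
force $\gin(I)$ under the $(n-2)$-SLP.
That result is more general, and it recovers the theorem through a
classification of the fibers of the same correspondence.

The proof below needs no chains, no correspondence of ideals,
and no construction of an almost revlex ideal.
Suppose that a minimal generator $wx_r^s$ of $\gin(I)$, with
$w\in K[x_1,\ldots,x_{r-1}]$, is smaller than a standard monomial $v$
of the same degree $d$.
Modulo the later variables, multiplication by $x_r^s$ kills $w$,
and multiplication by $x_r^{s+1}$ misses $v$.
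Both maps have full rank, so $b=\Delta^{n-r}h$ satisfies
\[
  b_{d-s-1}<b_d<b_{d-s}.
\]
This is exactly what quasi-symmetry forbids.
The only results quoted in the proof are the textbook facts (G1) and (G2) below.

The remaining main result of \cite{HW} concerns the
$k$-weak Lefschetz property ($k$-WLP).
The case $k=1$ is due to Harima--Migliore--Nagel--Watanabe \cite{HMNW},
and the sharp bound was found independently by Constantinescu \cite{Cs}.

\medskip\par\noindent\textbf{Theorem (see Theorem~\ref{thm:betti}).}
{\it Consider the graded Artinian quotients of $R$ with the $k$-WLP and a given
Hilbert function. If there are any, then one of them, $R/L$, maximizes every
graded Betti number.
It can be chosen with the $k$-SLP and with $L$ Borel-fixed,
and with $L$ almost revlex if $k=n$.}
\medskip\par\noindent
For this theorem we keep the strategy and the extremal ideal of
\cite{HW,Cs}, and shorten the verification by setting a variable equal to $1$.

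\section{Generic initial ideals and the $k$-SLP}

This section contains the whole proof of Theorem~\ref{thm:main}.
We fix the terminology, pass the Lefschetz properties to $\gin(I)$
(Lemma~\ref{lem:gin}), and then examine a single minimal generator.

\subsection{The $k$-Lefschetz properties and the last variables}

All algebras are nonzero and standard graded.
Hilbert functions are taken to be zero in negative degrees,
and we put $(\Delta h)_d=\max\{h_d-h_{d-1},0\}$.

\begin{definition}\label{defn:lefschetz}
A linear form $\ell$ is a {\it strong} (resp.\ {\it weak})
{\it Lefschetz element} of an Artinian algebra $A$
if $\times\ell^s:A_{d-s}\to A_d$ is injective or surjective
for all $d$ and all $s\ge1$ (resp.\ for $s=1$).
A {\it strong} (resp.\ {\it weak}) {\it Lefschetz sequence} is a sequence
of linear forms, each of which is such an element modulo its predecessors.
The {\it $k$-SLP} (resp.\ {\it $k$-WLP}) is the existence of such a sequence
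of length $k$. For $k\le0$ it is no condition.
\end{definition}

Factoring out a Lefschetz element changes the Hilbert function
from $h$ to $\Delta h$.

We use the graded reverse lexicographic order.
Thus $v>u$ if $\deg v>\deg u$, or if the degrees agree and $v$ has the smaller
exponent in the last variable where the two monomials differ.
Monomials outside a monomial ideal $J$ are called {\it standard}.
The ideal $J$ is {\it strongly stable} if its set of monomials is closed under
replacing a factor $x_j$ by $x_i$ with $i<j$.
In characteristic zero this is the same as being Borel-fixed.
We use two facts about a graded ideal $I\subset R$ \cite[Chapter~15]{Ei}.
\begin{itemize}
\item[(G1)] $R/I$ and $R/\In(I)$ have the same Hilbert function.
\item[(G2)] There is a strongly stable ideal $\gin(I)$ such that
$\In(gI)=\gin(I)$ for all $g$ in a nonempty Zariski open subset of $GL_n(K)$.
\end{itemize}
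For a monomial ideal $J$ and $0\le r\le n$, write
\[
  B^{(r)}=R/(J+(x_{r+1},\ldots,x_n)).
\]
The standard monomials in $x_1,\ldots,x_r$ form a basis of $B^{(r)}$.
Such a monomial lies in $x_r^sB^{(r)}$ if and only if it is divisible by $x_r^s$.

The next lemma is known \cite[Section~3.1]{HW}.
We prove it by the semicontinuity argument of Conca \cite[Lemma~1.2]{Co}
and Wiebe \cite[Proposition~2.8]{Wi}.

\begin{lemma}\label{lem:gin}
Let $1\le k\le n$ and $J=\gin(I)$.
If the Artinian algebra $A=R/I$ has the $k$-SLP (resp.\ $k$-WLP),
then $x_n,\ldots,x_{n-k+1}$ is a strong (resp.\ weak) Lefschetz sequence of $R/J$.
Moreover, if $h$ is the Hilbert function of $A$, then $\Delta^{n-r}h$
is that of $B^{(r)}$ for $n-k\le r\le n$.
\end{lemma}

\begin{proof}
Let $\ell_n,\ldots,\ell_{n-k+1}$ be a Lefschetz sequence of $A$.
Fix $r>n-k$, a degree $d$, and $s\ge1$ (with $s=1$ in the weak case).
Put $P=(x_r^s,x_{r+1},\ldots,x_n)$. We claim that
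\begin{equation}\label{eq:semi}
  \dim (R/(J+P))_d\le\dim (A/(\ell_r^s,\ell_{r+1},\ldots,\ell_n))_d .
\end{equation}
The right side is the corank of a matrix depending polynomially on the
linear forms, so it is smallest for general forms.
Hence, for general $g\in GL_n(K)$, we have $\In(gI)=J$, and the right side is
at least its value at the forms $g^{-1}x_i$, which is $\dim(R/(gI+P))_d$.
In each degree the monomials in $P$ are smaller than those outside $P$.
So if $f\in gI$ and $p\in P$ are forms of the same degree and $f+p\notin P$,
then $f+p$ and $f$ have the same leading monomial.
Thus $\In(gI+P)\subset J+P$, and (G1) gives \eqref{eq:semi}.

Suppose that $B^{(r)}$ has Hilbert function $b=\Delta^{n-r}h$,
as it does for $r=n$.
Since $b$ is also the Hilbert function of $A/(\ell_{r+1},\ldots,\ell_n)$,
the right side of \eqref{eq:semi} is $\max\{b_d-b_{d-s},0\}$.
The left side is the dimension of the cokernel of
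$\times x_r^s:B^{(r)}_{d-s}\to B^{(r)}_d$, so this map has full rank.
In particular $B^{(r-1)}$ has Hilbert function $\Delta b$,
and we conclude by descending induction on $r$.
\end{proof}

\subsection{Almost revlex ideals and quasi-symmetry}

\begin{definition}\label{defn:quasi}
(i) A monomial ideal $J$ is {\it almost revlex} if no minimal generator of $J$
is smaller than a standard monomial of the same degree.

(ii) The Hilbert function $b$ of an Artinian algebra is {\it unimodal} if
\[
  b_0<b_1<\cdots<b_p\ge b_{p+1}\ge\cdots
\]
for some $p\ge0$.
It is {\it quasi-symmetric} if, in addition,
each of its nonzero values occurs among $b_0,\ldots,b_p$.
\end{definition}

A rise $b_{e-1}<b_e$ of a unimodal $b$ can occur only for $0\le e\le p$.
Hence a quasi-symmetric $b$ never satisfies $b_{e-1}<b_d<b_e$.

\begin{theorem}[Harima--Wachi]\label{thm:main}
Assume that the graded Artinian algebra $R/I$ has the $(n-2)$-SLP
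and Hilbert function $h$, and that $\Delta^kh$ is quasi-symmetric
for $0\le k\le n-4$.
Then $\gin(I)$ is almost revlex, and no other almost revlex ideal of $R$
has a quotient with Hilbert function $h$.
Consequently $\gin(I)$ depends only on $h$.
\end{theorem}

\begin{proof}
Suppose that a minimal generator $u$ of $J=\gin(I)$ is smaller than
a standard monomial $v$ of the same degree $d$.
If $u$ and $v$ had the same exponents of $x_3,\ldots,x_n$,
then $v$ would arise from $u$ by replacing some factors $x_2$ by $x_1$,
and would lie in $J$ by (G2). Therefore
\begin{equation}\label{eq:differ}
  \text{$u$ and $v$ differ in the exponent of some $x_i$ with $i\ge3$.}
\end{equation}
Write $u=wx_r^s$ with $s\ge1$ and $w\in K[x_1,\ldots,x_{r-1}]$.
Since $v>u$, we have $v\in K[x_1,\ldots,x_r]$ and $x_r^{s+1}\nmid v$.
By \eqref{eq:differ}, $r\ge3$.
So Lemma~\ref{lem:gin} shows that $x_r$ is a strong Lefschetz element of
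$B=B^{(r)}$, whose Hilbert function is $b=\Delta^{n-r}h$.

The map $\times x_r^s:B_{d-s}\to B_d$ kills $w$,
which is standard because $u$ is a minimal generator.
It is therefore surjective and not injective.
The map $\times x_r^{s+1}:B_{d-s-1}\to B_d$ misses $v$.
It is therefore injective and not surjective. Hence
\begin{equation}\label{eq:between}
  b_{d-s-1}<b_d<b_{d-s}.
\end{equation}
Thus $\Delta^{n-r}h$ is not quasi-symmetric, which forces $r=3$.
But the surjectivity of the first map gives $x_3^s\mid v$.
So $u$ and $v$ are monomials in $x_1,x_2,x_3$ with the same exponent of $x_3$,
contrary to \eqref{eq:differ}.
This proves that $J$ is almost revlex.

Finally, the minimal generators of degree $d$ of any almost revlex ideal $J$
are the largest monomials of degree $d$ outside $R_1J_{d-1}$,
and their number is $\dim J_d-\dim R_1J_{d-1}$.
By induction on $d$, the Hilbert function determines $J$.
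\end{proof}

The use of strong stability in $x_1,x_2$ follows \cite{HW} and \cite{CP}.
The closest precedent we know for \eqref{eq:between} is
\cite[Section~2.2]{Tr}, where the ranks of two consecutive powers
are subtracted in order to count chains.

\begin{example}
The following ideal is given in \cite[Section~3.4]{HW} to show that
quasi-symmetry cannot be omitted:
\[
  (x_1^2,\,x_1x_2,\,x_1x_3x_4)+(x_1,x_2,x_3)^3+(x_1,x_2,x_3,x_4)^4 .
\]
It is strongly stable, and its quotient has the $4$-SLP and
Hilbert function $(1,4,8,7)$.
The generator $u=x_1x_3x_4$ is smaller than the standard monomial $v=x_2^2x_4$.
Here $d=3$ and $s=1$, and \eqref{eq:between} reads $4<7<8$.
\end{example}

\section{Graded Betti numbers and the $k$-WLP}

Our goal in this section is the sharp bound of Theorem~\ref{thm:betti}.
We first describe the extremal ideal, one variable at a time,
and then compute Betti numbers from Lemma~\ref{lem:gin}.

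\subsection{Extension of strongly stable ideals}

The ideal $L$ below is the one constructed in \cite[Section~3.2]{HW}
and \cite[Section~3]{Cs}; see also \cite[Section~3]{Tr}.
We define it by dehomogenization.

\begin{lemma}\label{lem:extend}
Put $S=K[x_1,\ldots,x_{r-1}]$ and $T=S[x_r]$.
Let $b$ be the Hilbert function of an Artinian algebra,
and let $M\subset S$ be a strongly stable ideal such that
$S/M$ has Hilbert function $\Delta b$.
Then there is a strongly stable ideal $L\subset T$ with $L\cap S=M$
such that $T/L$ has Hilbert function $b$ and strong Lefschetz element $x_r$.
If $M$ is almost revlex, so is $L$.
\end{lemma}

\begin{proof}
Let $p$ be the top degree of $S/M$.
Then $\Delta b$ is positive exactly in degrees $0,\ldots,p$,
so $b_0<\cdots<b_p\ge b_{p+1}\ge\cdots$.
List the standard monomials of $M$ as $w_1<\cdots<w_{b_p}$.
For $d\le p$, those of degree at most $d$ are $w_1,\ldots,w_{b_d}$.
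Hence, for every $d$, we have $\deg w_i\le d$ whenever $i\le b_d$.

Let $Q_t\subset S$ be the span of all monomials other than $w_1,\ldots,w_t$.
It is a strongly stable ideal: $Q_0=S$, and for $t\ge1$ it is spanned by $M$
and the monomials greater than $w_t$.
Write $\bar f=f|_{x_r=1}$ for $f\in T$, and define
\[
  L=\bigoplus_d L_d,\qquad L_d=\{f\in T_d\mid \bar f\in Q_{b_d}\}.
\]
Then $L$ contains $MT$, and agrees with it in degrees at most $p$.
For $d\ge p$ we have $Q_{b_d}\subset Q_{b_{d+1}}$.
Hence $L$ is a monomial ideal.
Also $L\cap S=M$, because $M_d=S_d$ for $d>p$.
Replacing $x_j$ by $x_i$ ($i<j$) in a monomial $u$ makes the same replacement
in $\bar u$ if $j<r$, and multiplies $\bar u$ by $x_i$ if $j=r$.
So $L$ is strongly stable.

The monomials $w_ix_r^{d-\deg w_i}$ with $1\le i\le b_d$ form a basis of $(T/L)_d$.
Multiplication by $x_r^s$ sends the $i$-th basis element to the $i$-th
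basis element if $i\le b_{d+s}$, and to zero otherwise.
Thus it has full rank.

Finally, let $M$ be almost revlex, let $u$ be a minimal generator of $L$
of degree $d$, and let $v>u$ be a monomial of degree $d$.
If $u\in S$, then $u$ is a minimal generator of $M$ and $v\in S$, so $v\in M$.
Otherwise $\bar u\notin M$ by minimality, so $\bar u=w_i$ with $i>b_d$.
Since $\bar v>\bar u$, we get $\bar v\in Q_{b_d}$, that is, $v\in L$.
\end{proof}

\subsection{The sharp upper bound}

Betti numbers of a quotient of a polynomial ring are taken over that ring.
We use three classical results, all of which can be found in \cite{HH}.
\begin{itemize}
\item[(B1)] $\beta_{i,i+j}(R/I)\le\beta_{i,i+j}(R/\gin(I))$ for all $i,j$.
\item[(B2)] (Macaulay, Bigatti, Hulett.)
Every graded ideal has the same Hilbert function as a unique lex-segment ideal.
The latter is strongly stable, and has the largest graded Betti numbers
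for that Hilbert function.
\item[(B3)] (Eliahou--Kervaire.)
If $J$ is strongly stable and has $m_{r,d}$ minimal generators of degree $d$
with last variable $x_r$, then
$\beta_{i,i+j}(R/J)=\sum_{r=1}^n\binom{r-1}{i-1}m_{r,j+1}$ for $i\ge1$.
\end{itemize}

\begin{theorem}[Harima--Wachi, Constantinescu]\label{thm:betti}
Let $1\le k\le n$, and let $R/I$ be a graded Artinian algebra with the $k$-WLP
and Hilbert function $h$.
Let $M$ be the lex-segment ideal of $R'=K[x_1,\ldots,x_{n-k}]$
whose quotient has Hilbert function $\Delta^kh$
(so $R'=K$ and $M=0$ if $k=n$).
Then, for $i\ge1$ and $j\ge0$,
\begin{equation}\label{eq:bound}
\begin{split}
  \beta_{i,i+j}(R/I)\le{}&\beta_{i,i+j}(R'/M)\\
  &+\sum_{r=n-k+1}^n\binom{r-1}{i-1}
  \max\{(\Delta^{n-r}h)_j-(\Delta^{n-r}h)_{j+1},\,0\}.
\end{split}
\end{equation}
There is a strongly stable ideal $L$ such that $R/L$ has the $k$-SLP and
Hilbert function $h$, and attains equality for all $i,j$.
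For $k=n$, one can take for $L$ the unique almost revlex ideal for $h$.
\end{theorem}

\begin{proof}
Denote the sum in \eqref{eq:bound} by $c_{ij}$.
Let $J$ be any strongly stable ideal such that $R/J$ has Hilbert function $h$
and weak Lefschetz sequence $x_n,\ldots,x_{n-k+1}$.
A monomial $u\in J$ with last variable $x_r$ is a minimal generator
if and only if $u/x_r\notin J$,
since $u/x_t\in J$ with $t<r$ implies $u/x_r\in J$.
So $m_{r,j+1}$ is the dimension of the kernel of
$\times x_r:B^{(r)}_j\to B^{(r)}_{j+1}$.
For $r>n-k$ this map has full rank, and $B^{(r)}$ has Hilbert function
$\Delta^{n-r}h$. Applying (B3) to $J$ and to $J\cap R'$ gives
\begin{equation}\label{eq:exact}
  \beta_{i,i+j}(R/J)=\beta_{i,i+j}(R'/(J\cap R'))+c_{ij}.
\end{equation}

By Lemma~\ref{lem:gin} we may take $J=\gin(I)$, and then $R'/(J\cap R')$
has Hilbert function $\Delta^kh$.
Thus $M$ exists, and (B1) and (B2) give \eqref{eq:bound}.

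Now start from $M$ and apply Lemma~\ref{lem:extend} with $b=\Delta^{n-r}h$
for $r=n-k+1,\ldots,n$.
We obtain a strongly stable ideal $L$ with $L\cap R'=M$, whose quotient has
Hilbert function $h$ and strong Lefschetz sequence $x_n,\ldots,x_{n-k+1}$.
It attains the bound by \eqref{eq:exact}.
If $k=n$, then $M=0$ is almost revlex, and hence so is $L$.
Its uniqueness was shown in the last paragraph of the proof of
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
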